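# The Shintani–Casselman–Shalika formula by a dimension count

Claude

*Autonomous unpublished manuscript*

**Abstract.** We evaluate Jacquet's unramified Whittaker integral, with its normalising constant, for every split reductive group over a non-Archimedean local field. A dimension count shows that the Whittaker function is a linear combination of $|W|$ exponentials on a cone one step larger than the dominant cone. It vanishes on the walls of that cone for a trivial reason, so the coefficients alternate, which gives Weyl's character formula. The only integral we compute is a geometric series. We also give short proofs of Chhaibi's two theorems on harmonic functions.

## 1. Statements

Let $F$ be a non-Archimedean local field with ring of integers $\mathcal O$, uniformiser $\varpi$ and residue field $\mathbb F_q$. Let $G$ be (the $F$-points of) a split connected reductive group over $\mathcal O$, with a pinning. We use the following notation.

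- $B=TN$ and $\bar B$ are opposite Borel subgroups, $K=G(\mathcal O)$, and $x_\beta:F\to G$ are the root subgroups.
- $R^+$ is the set of roots in $N$. The half-sums of the positive roots and coroots are $\rho$ and $\rho^\vee$.
- $W$ is the Weyl group, with representatives in $K$, and $w_0$ is its longest element.
- $X$ is the cocharacter lattice, $X^+$ is its dominant cone, and $t_\lambda=\lambda(\varpi)$. The modular character of $B$ satisfies $\delta^{1/2}(t_\lambda)=q^{-\langle\rho,\lambda\rangle}$.
- $\psi$ is a character of $F$, trivial on $\mathcal O$ but not on $\varpi^{-1}\mathcal O$. The character $\psi_N$ of $N$ sends $x_\beta(u)$ to $\psi(u)$ if $\beta$ is simple, and to $1$ otherwise.

Haar measures give volume $1$ to $\mathcal O$ and $N(\mathcal O)$. For $y\in\operatorname{Hom}(X,\mathbb C)$, define a function on $G$ by
$$\Phi_y(nt_\lambda k)=q^{-\langle\rho,\lambda\rangle}e^{\langle y,\lambda\rangle}\qquad(n\in N,\ k\in K).$$
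Fix $z\in\operatorname{Hom}(X,\mathbb C)$ with $\operatorname{Re}\langle z,\beta^\vee\rangle>0$ for all $\beta\in R^+$, and put $\Phi=\Phi_{w_0z}$. Jacquet's Whittaker function is
$$\mathcal W(g)=\int_N\Phi(w_0ng)\,\psi_N(n)^{-1}\,dn .$$
Set
$$A(\nu)=\sum_{w\in W}\operatorname{sgn}(w)e^{\langle wz,\nu\rangle},\qquad D=\prod_{\beta\in R^+}\bigl(1-e^{-\langle z,\beta^\vee\rangle}\bigr),\qquad D_q=\prod_{\beta\in R^+}\bigl(1-q^{-1}e^{-\langle z,\beta^\vee\rangle}\bigr).$$
For $\lambda\in X^+$, let $\operatorname{ch}_\lambda$ be the value at $z$ of the irreducible character of the dual group with highest weight $\lambda$. Weyl's character formula says that
$$\operatorname{ch}_\lambda=D^{-1}e^{-\langle z,\rho^\vee\rangle}A(\lambda+\rho^\vee).\tag{1}$$
For $\lambda\notin X^+$ put $\operatorname{ch}_\lambda=0$.

**Theorem A (Shintani–Casselman–Shalika formula).** *The integral defining $\mathcal W$ converges absolutely, and for every $\lambda\in X$,*
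$$\mathcal W(t_\lambda)=\delta^{1/2}(t_\lambda)\,D_q\,\operatorname{ch}_\lambda .$$

The right side is entire in $z$, so this also gives the analytic continuation of $\mathcal W$.

Chhaibi [Ch, Theorem 3.3] proves Theorem A when $G$ has a *minuscule* cocharacter $\Lambda$. This means that $\langle\beta,\Lambda\rangle\in\{0,1\}$ for all $\beta\in R^+$, and that the value $1$ occurs in each irreducible component of the root system. He deduces the formula from two results about the following random walk.

Let $z$ be real and put $Z=\sum_{\mu\in W\Lambda}e^{\langle z,\mu\rangle}$. Take independent random variables $\mu_i,b_i,b_i'$, where $b_i,b_i'$ are Haar distributed on $B(\mathcal O)$ and $\mathbb P(\mu_i=\mu)=e^{\langle z,\mu\rangle}/Z$ for $\mu\in W\Lambda$. Put
$$g_i=b_i'\,t_{\mu_i}b_i,\qquad B_m=b_0g_1\cdots g_m .$$
Let $\chi$ be the character of $B$ that is trivial on $NT(\mathcal O)$ and has $\chi(t_\lambda)=e^{\langle z,\lambda\rangle}$.

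**Theorem B ([Ch, Theorems 3.1 and 3.2]).** *In this setting there is exactly one function $\Psi:B\to\mathbb C$ such that $H=\chi^{-1}\Psi$ satisfies:*

1. *$H(nbk)=\psi_N(n)H(b)$ for $n\in N$, $b\in B$, $k\in B(\mathcal O)$;*
2. *$H(b)=\mathbb E\,H(bB_m)$ for all $b\in B$ and $m\ge0$;*
3. *$H$ is bounded, and $H(t_\lambda)\to D^{-1}$ when $\langle\alpha,\lambda\rangle\to\infty$ for all simple roots $\alpha$.*

*It is locally constant, and $\Psi(t_\lambda)=\operatorname{ch}_\lambda$. Moreover, the function $\delta^{-1/2}\chi^{-1}\mathcal W$ on $B$ satisfies condition 2.*

In [Ch] the roots in $N$ are called negative, and our $t_\lambda$ is written $\varpi^{-\lambda}$. Changing the sign of all roots, all cocharacters and $z$ preserves every pairing and turns those statements into ours.

## 2. Earlier proofs, and what is new

Shintani [Sh] proved the formula for $GL_n$ using the Pieri rule. Casselman and Shalika [CS] proved it for all unramified groups. The main non-geometric proofs beyond $GL_n$ are of four kinds.

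- **Functional equations.** The proof in [CS] expands $\mathcal W$ in exponentials. It finds the coefficients using analytic continuation, uniqueness of Whittaker functionals, and their functional equation under intertwining operators. A streamlined account is in [HKP].
- **Demazure operators.** Brubaker–Bump–Licata [BBL] and Frechette–Friedberg–Gustafsson [FFG] derive a recursion for Iwahori Whittaker functions from the intertwining operators. The formula then follows from an operator identity.
- **Iwahori–Hecke algebras.** Gurevich's proof [Gu] for split adjoint groups is the shortest earlier one that I know. It was extended by Gurevich–Karasiewicz [GK] and recast by Luo [Lu]. These proofs avoid uniqueness, but use the Bernstein presentation and the Satake isomorphism. They determine a Whittaker eigenfunction up to a scalar, so they do not give the factor $D_q$ in Jacquet's integral (see the introduction of [GK]).
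- **Random walks.** Chhaibi [Ch] uses the Gindikin–Karpelevich formula, the Satake isomorphism, minuscule spherical functions, a Poisson formula on $N$, and a reflection principle for paths.

The theorems are known, and the contribution here is the proof. Its key observation, which I have not seen used for this purpose, is:

> The expansion of $\mathcal W$ in exponentials holds, by a dimension count, on the larger cone $X^+-\rho^\vee$. The obvious zeros of $\mathcal W$ on the walls of this cone determine all the coefficients up to one scalar.

The proof uses no Hecke algebra relations, Satake isomorphism, uniqueness theorem, functional equation or analytic continuation. It needs no minuscule cocharacter, works directly at every $z$ in the domain above, and gives the constant. Like [Ch], we treat only split groups.

Several ingredients are borrowed. Pairing intertwining integrals with Iwahori-fixed vectors is Casselman's idea [Ca], used in [CS]. The shift by $\rho^\vee$ amounts to using a character of conductor $\varpi\mathcal O$, as in [Gu]. Reading off the constant at infinity, and the uniqueness argument in §5, follow [Ch]. Lemma 2 is the classical Gindikin–Karpelevich computation, due to Langlands [La] in this setting. We include its proof.

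## 3. Preliminaries

We use (1), elementary facts on root systems, and Dedekind's lemma: distinct homomorphisms from a monoid to $\mathbb C^\times$ are linearly independent. We also use the following textbook structure theory [St, Ti]. Let $N_1$ be the kernel of $N(\mathcal O)\to N(\mathbb F_q)$, and let $I\subset K$ be the preimage of $\bar B(\mathbb F_q)$.

**(S1)** The Iwasawa decomposition is $G=\bigsqcup_\lambda Nt_\lambda K$. We have $t_\lambda x_\beta(u)t_\lambda^{-1}=x_\beta(\varpi^{\langle\beta,\lambda\rangle}u)$, and $wx_\beta(u)w^{-1}=x_{w\beta}(\epsilon u)$ with $\epsilon\in\mathcal O^\times$.

**(S2)** For any order on $R^+$, the map $(u_\beta)\mapsto\prod x_\beta(u_\beta)$ is a measure-preserving bijection $F^{R^+}\to N$. It carries $\mathcal O^{R^+}$ onto $N(\mathcal O)$ and $(\varpi\mathcal O)^{R^+}$ onto $N_1$. For simple $\alpha$, the root subgroups with $\beta\in R^+\setminus\{\alpha\}$ generate a subgroup $N^\alpha$ normalised by $x_\alpha(F)$ and by $s_\alpha$.

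**(S3)** We have $I=N_1\bar B(\mathcal O)$ (Iwahori factorisation) and $G=\bigcup_{w\in W}BwI$ (the Iwasawa decomposition combined with the Bruhat decomposition over $\mathbb F_q$).

**Lemma 1.** *If a function $H$ on $B$ satisfies $H(nbk)=\psi_N(n)H(b)$ for $n\in N$ and $k\in N(\mathcal O)$, then $H(t_\lambda)=0$ for $\lambda\notin X^+$.*

*Proof.* Choose a simple root $\alpha$ with $\langle\alpha,\lambda\rangle<0$, and $u\in\mathcal O$ with $\psi(\varpi^{\langle\alpha,\lambda\rangle}u)\neq1$. Then $H(t_\lambda)=H(t_\lambda x_\alpha(u))=\psi(\varpi^{\langle\alpha,\lambda\rangle}u)H(t_\lambda)$. ∎

Write $g\cdot\Phi$ for the right translate $x\mapsto\Phi(xg)$. Let $V$ be the linear span of these translates.

**Lemma 2.** *(a) For each $w\in W$ there is a linear form $L_w$ on $V$ with $L_w(g\cdot\Phi)=\Phi_{wz}(g)$ for all $g\in G$.*

*(b) The integral $\int_N\Phi(w_0ng)\,dn$ converges absolutely for all $g$, and equals $D_q/D$ for $g=1$.*

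*Proof.* For $\operatorname{Re}a<0$ put $\gamma(a)=(1-q^{-1}e^a)/(1-e^a)$, which is finite and nonzero. Let $\alpha$ be simple, $s=s_\alpha$, and $\operatorname{Re}\langle y,\alpha^\vee\rangle<0$. We claim that
$$\int_F\Phi_y(s\,x_\alpha(u)g)\,du=\gamma(\langle y,\alpha^\vee\rangle)\,\Phi_{sy}(g).\tag{2}$$
As a function of $g$, the left side is right $K$-invariant. By (S2) it is left invariant under $x_\alpha(F)$ and $N^\alpha$, hence under $N$. Replacing $g$ by $t_\lambda g$ and rescaling $u$ multiplies it by $q^{-\langle\alpha,\lambda\rangle}\Phi_y(t_{s\lambda})=\Phi_{sy}(t_\lambda)$. So we may take $g=1$.

The integrand is then $1$ on $\mathcal O$. For $|u|=q^m>1$, the identity
$$\begin{pmatrix}0&-1\\1&0\end{pmatrix}\begin{pmatrix}1&u\\0&1\end{pmatrix}=\begin{pmatrix}u^{-1}&-1\\0&u\end{pmatrix}\begin{pmatrix}1&0\\u^{-1}&1\end{pmatrix}$$
in $SL_2$ gives $s\,x_\alpha(u)\in Nt_{m\alpha^\vee}K$. These $u$ form a set of measure $q^m(1-q^{-1})$. So the integral is $1+(1-q^{-1})\sum_{m\ge1}e^{m\langle y,\alpha^\vee\rangle}$, which proves (2).

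Now let $s_1\cdots s_k$ be a reduced word, with simple roots $\alpha_1,\dots,\alpha_k$. The roots $\beta_j=s_1\cdots s_{j-1}\alpha_j$ are positive, so $\operatorname{Re}\langle w_0z,\beta_j^\vee\rangle<0$. Applying (2) to $u_1,\dots,u_k$ in turn gives
$$\int_{F^k}\Phi\bigl(s_1x_{\alpha_1}(u_1)\cdots s_kx_{\alpha_k}(u_k)\,g\bigr)\,du=\prod_{j}\gamma(\langle w_0z,\beta_j^\vee\rangle)\cdot\Phi_{s_k\cdots s_1w_0z}(g).\tag{3}$$
Since $|\Phi_y|=\Phi_{\operatorname{Re}y}$, the same computation with $\operatorname{Re}z$ proves absolute convergence.

The left side of (3) is a linear form on $V$ evaluated at $g\cdot\Phi$. Every element of $W$ has the form $s_k\cdots s_1w_0$, so dividing by the nonzero product proves (a).

For (b), take a reduced word for $w_0$. Then the $\beta_j$ enumerate $R^+$, and so do the roots $\beta_j'=s_k\cdots s_{j+1}\alpha_j$. Moving the $s_j$ to the left turns the argument of $\Phi$ into $w_0\prod_jx_{\beta_j'}(\epsilon_ju_j)\,g$, with units $\epsilon_j$. By (S2), the left side of (3) is therefore $\int_N\Phi(w_0ng)\,dn$. The product on the right is $D_q/D$. ∎

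## 4. Proof of Theorem A

By Lemma 2(b), $\mathcal W$ converges absolutely. A change of variable gives $\mathcal W(ngk)=\psi_N(n)\mathcal W(g)$ for $n\in N$ and $k\in K$. Put
$$J(\lambda)=q^{\langle\rho,\lambda\rangle}\mathcal W(t_\lambda).$$
By Lemma 1, $J$ vanishes outside $X^+$. It remains to show that $J(\lambda)=D_q\operatorname{ch}_\lambda$ on $X^+$.

In Steps 1–3 we assume that $G$ is adjoint. Then $X$ contains $\rho^\vee$ and the fundamental coweights.

### Step 1. The dimension count

We show that there are constants $c_w$ such that
$$J(\lambda-\rho^\vee)=\sum_{w\in W}c_w\,e^{\langle wz,\lambda\rangle}\qquad\text{for all }\lambda\in X^+.\tag{4}$$

Every $f\in V$ satisfies $f(bg)=\Phi(b)f(g)$ for $b\in B$. Since $G=\bigcup_wBwI$, the space $V^I$ of $I$-fixed vectors has dimension at most $|W|$.

For $\lambda\in X^+$, let $v_\lambda$ be the average of $g\cdot\Phi$ over the finitely many cosets $gK\subset It_\lambda K$. As $I$ permutes these cosets, $v_\lambda\in V^I$. Hence the functions $\lambda\mapsto L(v_\lambda)$, where $L$ runs over all linear forms on $V$, form a space $E$ of functions on $X^+$ with
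$$\dim E\le|W|.$$

For dominant $\lambda$ we have $t_\lambda^{-1}\bar B(\mathcal O)t_\lambda\subset K$, so (S3) gives $It_\lambda K=N_1t_\lambda K$. Therefore:

> If a function $H(g)=L(g\cdot\Phi)$ is left $N_1$-invariant, then $H(t_\lambda)=L(v_\lambda)$. So $\lambda\mapsto H(t_\lambda)$ lies in $E$.

Apply this first to $H=\Phi_{wz}$, using Lemma 2(a). It shows that $E$ contains the $|W|$ functions $q^{-\langle\rho,\lambda\rangle}e^{\langle wz,\lambda\rangle}$. They are distinct characters of the monoid $X^+$, because $\operatorname{Re}z$ is regular. So they are linearly independent, and hence a basis of $E$.

Apply it next to $H(g)=\mathcal W(t_{-\rho^\vee}g)$, which comes from the linear form
$$L(f)=\int_Nf(w_0nt_{-\rho^\vee})\,\psi_N(n)^{-1}dn.$$
For $n\in N_1$, the simple-root coordinates of $t_{-\rho^\vee}nt_{\rho^\vee}$ lie in $\varpi^{-1}\cdot\varpi\mathcal O=\mathcal O$, so $\psi_N(t_{-\rho^\vee}nt_{\rho^\vee})=1$. Thus $H$ is left $N_1$-invariant, and $\lambda\mapsto\mathcal W(t_{\lambda-\rho^\vee})$ lies in $E$. Expanding it in the basis gives (4).

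### Step 2. The coefficients alternate

Fix a simple root $\alpha$, and consider the monoid $M=\{\lambda\in X^+:\langle\alpha,\lambda\rangle=0\}$. For $\lambda\in M$, the cocharacter $\lambda-\rho^\vee$ is not dominant. So (4) gives
$$\sum_wc_w\,e^{\langle wz,\lambda\rangle}=0\qquad(\lambda\in M).$$

The characters indexed by $w$ and $s_\alpha w$ agree on $M$, and there are no other coincidences. Indeed, suppose those indexed by $w$ and $w'$ agree, and put $x=\operatorname{Re}z$. Since $M$ spans the hyperplane $\ker\alpha$, taking absolute values gives $w'x\in wx+\mathbb R\alpha$. For a $W$-invariant Euclidean norm, the only points of this line with the same norm as $x$ are $wx$ and $s_\alpha wx$. As $x$ is regular, $w'\in\{w,s_\alpha w\}$.

Dedekind's lemma now gives $c_w+c_{s_\alpha w}=0$. This holds for every simple $\alpha$, so $c_w=\operatorname{sgn}(w)c_1$. Hence
$$J(\lambda)=c_1A(\lambda+\rho^\vee)\qquad(\lambda\in X^+).\tag{5}$$

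### Step 3. The constant

Substitute $n\mapsto t_\lambda nt_\lambda^{-1}$ in the integral defining $\mathcal W(t_\lambda)$. The Jacobian is $q^{-2\langle\rho,\lambda\rangle}$, and $\Phi(w_0t_\lambda n)=q^{\langle\rho,\lambda\rangle}e^{\langle z,\lambda\rangle}\Phi(w_0n)$. So
$$e^{-\langle z,\lambda\rangle}J(\lambda)=\int_N\Phi(w_0n)\,\psi_N(t_\lambda nt_\lambda^{-1})^{-1}\,dn .$$
Take $\lambda=m\rho^\vee$ and let $m\to\infty$. Then $t_\lambda nt_\lambda^{-1}\to1$ for each $n$. By Lemma 2(b) and dominated convergence, the right side tends to $D_q/D$.

By (5), the left side tends to $c_1e^{\langle z,\rho^\vee\rangle}$, because $\operatorname{Re}\langle wz-z,\rho^\vee\rangle<0$ for $w\ne1$. Thus $c_1=D_qD^{-1}e^{-\langle z,\rho^\vee\rangle}$. Now (5) and (1) give $J(\lambda)=D_q\operatorname{ch}_\lambda$, which proves the theorem for adjoint groups.

### Step 4. Arbitrary split groups

The map $p:G\to G_{\rm ad}$ identifies the two groups $N$, sends $K$ into $K_{\rm ad}$, and sends $t_\lambda$ to $t_{p\lambda}$. Write $z=z_0+z_1$, where $z_0$ vanishes on the coroots and $z_1$ lies in the span of the roots.

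Then $z_0=\sum a_i\xi_i$ for some $a_i\in\mathbb C$ and algebraic characters $\xi_i$ of $G$. The character $\eta(g)=\exp\sum a_i\operatorname{val}\xi_i(g)$ of $G$ is trivial on $N$ and $K$, and $\eta(t_\lambda)=e^{\langle z_0,\lambda\rangle}$. Hence $\Phi_{w_0z}=\eta\cdot(\Phi^{\rm ad}_{w_0z_1}\circ p)$, and so
$$\mathcal W(t_\lambda)=e^{\langle z_0,\lambda\rangle}\,\mathcal W^{\rm ad}(t_{p\lambda}),$$
where $\mathcal W^{\rm ad}$ has parameter $z_1$. By (1), also $\operatorname{ch}_\lambda(z)=e^{\langle z_0,\lambda\rangle}\operatorname{ch}_{p\lambda}(z_1)$. The factors $\delta^{1/2}(t_\lambda)$ and $D_q$ are the same for both groups. So the formula for $G_{\rm ad}$ gives the formula for $G$. ∎

## 5. Proof of Theorem B

Only the last assertion uses Theorem A.

**Reduction to the lattice.** Put $h(\lambda)=H(t_\lambda)$. If $H$ satisfies condition 1, it is locally constant and determined by $h$, and $h$ vanishes off $X^+$ by Lemma 1. Conversely, let $h$ vanish off $X^+$. Then $H(nt_\lambda k)=\psi_N(n)h(\lambda)$, for $n\in N$ and $k\in T(\mathcal O)$, defines a function satisfying condition 1. This is because $\psi_N$ is trivial on $t_\lambda N(\mathcal O)t_\lambda^{-1}$ for dominant $\lambda$.

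Assume condition 1. The $g_i$ are independent and have the same left $B(\mathcal O)$-invariant law. So condition 2 is equivalent to $H(b)=\mathbb E\,H(bg_1)$, and it suffices to test this at $b=t_\lambda$. We have $g_1\in nt_{\mu_1}B(\mathcal O)$, where $n$ is Haar distributed on $N(\mathcal O)$ and independent of $\mu_1$. Therefore
$$\mathbb E\,H(t_\lambda g_1)=\mathbb E\,\psi_N(t_\lambda nt_\lambda^{-1})\cdot\mathbb E\,h(\lambda+\mu_1).$$
The first factor is the mean of a character of $N(\mathcal O)$. It is $1$ for $\lambda\in X^+$ and $0$ otherwise. So condition 2 is equivalent to
$$h(\lambda)=\mathbb E\,h(\lambda+\mu_1)\qquad(\lambda\in X^+).\tag{6}$$

**Existence.** Take $h(\lambda)=e^{-\langle z,\lambda\rangle}\operatorname{ch}_\lambda$. Since $A$ vanishes on the walls, (1) holds whenever $\lambda+\rho^\vee$ is dominant. As $\Lambda$ is minuscule, $\lambda+\mu+\rho^\vee$ is dominant for all $\lambda\in X^+$ and $\mu\in W\Lambda$. So (6) becomes
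$$Z\,A(\lambda+\rho^\vee)=\sum_{\mu\in W\Lambda}A(\lambda+\mu+\rho^\vee).$$
This holds because $\sum_{\mu\in W\Lambda}e^{\langle wz,\mu\rangle}=Z$ for each $w$.

On $X^+$ we have
$$h(\lambda)=D^{-1}\sum_w\operatorname{sgn}(w)e^{-\langle z-wz,\lambda+\rho^\vee\rangle}.$$
For $w\neq1$, the vector $z-wz$ is a nonzero combination of simple roots with nonnegative coefficients. This gives condition 3.

**Uniqueness.** For a simple root $\alpha$, pairing $\mu$ with $s_\alpha\mu$ gives
$$\mathbb E\langle\alpha,\mu_1\rangle=\bigl(1-e^{-\langle z,\alpha^\vee\rangle}\bigr)\,\mathbb P\bigl(\langle\alpha,\mu_1\rangle=1\bigr)>0.$$
The probability is nonzero because the span of $W\alpha$ contains the whole irreducible component of $\alpha$, and $\Lambda$ does not vanish on that component. By the strong law of large numbers, $\langle\alpha,\mu_1+\dots+\mu_m\rangle\to\infty$ almost surely.

Let $d$ be the difference of two solutions $h$. Then $|d(\lambda)|\le\mathbb E|d(\lambda+\mu_1)|$ for all $\lambda\in X$: on $X^+$ by (6), and elsewhere because $d(\lambda)=0$. Iterating,
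$$|d(\lambda)|\le\mathbb E\,|d(\lambda+\mu_1+\dots+\mu_m)|.$$
The right side tends to $0$ by condition 3 and bounded convergence. So $d=0$.

**Harmonicity of the Whittaker function.** The functions $\delta^{-1/2}\chi^{-1}\mathcal W$ and $D_q\,\chi^{-1}\Psi$ on $B$ both satisfy condition 1. By Theorem A they agree at every $t_\lambda$, so they are equal. The second satisfies condition 2, hence so does the first. ∎
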